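# Over-Approximation in Omission-based Abstraction: A Proof by Erasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Omission-based abstraction removes atoms from an answer set program. Its central theorem, due to Saribatur and Eiter, says that every answer set of the original program projects to an answer set of the abstract one. We give a direct proof without case distinctions: erasing the omitted atoms from a derivation leaves a derivation in the abstract program. We also give a short proof of their complexity classification of put-back sets, which are used to refine abstractions. Both lower bounds come from a single program with four rule schemata, whose put-back sets are the hitting sets of a prescribed family.

## 1 Introduction

Abstraction trades precision for a smaller problem. For Answer Set Programming (ASP), Saribatur and Eiter (2018a; 2021) proposed to abstract a program $\Pi$ by omitting a set $A$ of atoms. The resulting program $\mathit{omit}(\Pi,A)$ may have additional answer sets, but it loses none. This *over-approximation theorem* is the main result of their article, to which we refer as [SE], with the numbering of arXiv:2004.01410. It underlies both their refinement method and their explanations of unsatisfiability.

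The proof in [SE] is by contradiction. It lifts a hypothetical smaller model of the abstract reduct to a smaller model of the original reduct. This requires an inspection of three kinds of rules, with further subcases for the auxiliary atoms of choice rules. We use instead the classical view of an answer set as a model whose atoms can all be derived, and we transform the derivations.

The contributions of this note are the following.

- We prove the over-approximation theorem [SE, Theorem 1] in one paragraph, for all ground programs with constraints and choice rules, finite or infinite.
- We reprove the result with the longest proof in [SE], the complexity of minimal and smallest put-back sets [SE, Theorem 14]. One construction replaces two separate encodings, and it avoids a step of the earlier argument that does not work as written.

No result of [SE] is assumed. The only external theorem we use is the Cook–Levin theorem, in the second part.

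**Organization.** Section 2 fixes the semantics. Section 3 proves the over-approximation theorem, and Section 4 treats put-back sets. Section 5 compares the proofs with the earlier ones, Section 6 covers related work, and Section 7 concludes.

## 2 Preliminaries

A *program* $\Pi$ over a set $\mathcal A$ of ground atoms is a set of rules of the forms

$$\alpha\leftarrow B,\qquad\quad \bot\leftarrow B,\qquad\quad \{\alpha\}\leftarrow B .$$

The *body* $B$ is a finite set of atoms and default-negated atoms, and $B^+$ is the set of its unnegated atoms. Rules of the second form are *constraints*, and those of the third form are *choice rules*. We call rules of the first two forms *strict*. In the first and third form, $\alpha$ is the *head atom*. A set $I\subseteq\mathcal A$ is a *model* of $\Pi$ if it satisfies all strict rules, read as classical implications.

We use the semantics of [SE]. If $\Pi$ has no choice rules, $I$ is an *answer set* if it is a minimal model of the set $f\Pi^I$ of rules whose bodies are true in $I$ (Faber et al. 2004). A choice rule abbreviates the pair $\alpha\leftarrow B,\mathit{not}\ \alpha'$ and $\alpha'\leftarrow B,\mathit{not}\ \alpha$, where the new atom $\alpha'$ is not displayed in answer sets. We write $AS(\Pi)$ for the set of answer sets.

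**Definition 1.** An *$I$-derivation* in $\Pi$ is a finite sequence of atoms from $I$ in which each member $\beta$ is the head atom of a rule whose body $B$ is true in $I$ and whose atoms $B^+$ all occur before $\beta$.

The next lemma is the textbook description of answer sets (Gelfond and Lifschitz 1988; Fages 1994; Simons et al. 2002). We check that it agrees with the conventions above.

**Lemma 1.** *$I\in AS(\Pi)$ iff $I$ is a model of $\Pi$ and every atom of $I$ occurs in an $I$-derivation.*

*Proof.* First let $\Pi$ have no choice rules. Both sides imply that $I$ is a model, so assume this. Every $J\subseteq I$ satisfies the negated body atoms in $f\Pi^I$. Hence $J$ is a model of $f\Pi^I$ iff it is closed under $\alpha\leftarrow B^+$ for all rules $\alpha\leftarrow B$ in $f\Pi^I$. The least closed set consists of the atoms occurring in $I$-derivations, which gives the claim.

If choice rules are expanded, the only candidate answer set displaying $I$ is the set $I^*$ that adds those $\alpha'$ for which some rule has a true body. It satisfies the expanded pairs. The body of $\alpha\leftarrow B,\mathit{not}\ \alpha'$ is true in $I^*$ iff $I\models B$ and $\alpha\in I$, so this rule permits the same derivation steps as $\{\alpha\}\leftarrow B$. The new atoms occur in no positive body, and those in $I^*$ are derivable once the atoms of $I$ are. So the condition for $I^*$ and the expansion is the condition for $I$ and $\Pi$. ∎

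## 3 Abstraction by Omission

### 3.1 Program Abstraction

For $A\subseteq\mathcal A$, let $B\setminus A$ be the body $B$ without its literals over atoms in $A$.

**Definition 2** ([SE]). The program $\mathit{omit}(\Pi,A)$ is obtained from $\Pi$ as follows. Rules that mention no atom of $A$ are kept. Any other rule with head atom $\alpha\notin A$ and body $B$ becomes $\{\alpha\}\leftarrow B\setminus A$. All remaining rules are deleted.

Two properties can be read off the definition.

- **(O1)** Every strict rule of $\mathit{omit}(\Pi,A)$ is a rule of $\Pi$ that mentions no atom of $A$.
- **(O2)** If $\Pi$ has a rule with head atom $\beta\notin A$ and body $B$, then $\mathit{omit}(\Pi,A)$ has a rule with head atom $\beta$ and body $B\setminus A$.

### 3.2 Over-Approximation

**Theorem 2** ([SE, Theorem 1]). *If $I\in AS(\Pi)$ and $A\subseteq\mathcal A$, then $I\setminus A\in AS(\mathit{omit}(\Pi,A))$.*

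*Proof.* As $I$ and $I\setminus A$ agree outside $A$, the set $I\setminus A$ is a model of $\mathit{omit}(\Pi,A)$ by (O1). Given $\alpha\in I\setminus A$, take an $I$-derivation containing $\alpha$ and erase from it the atoms of $A$. If a remaining member $\beta$ was justified by a rule with body $B$, justify it now by the rule with body $B\setminus A$ from (O2). This body is true in $I\setminus A$, and its positive atoms, not having been erased, still precede $\beta$. We thus have an $(I\setminus A)$-derivation in $\mathit{omit}(\Pi,A)$ containing $\alpha$, and Lemma 1 applies. ∎

**Example 1.** The table shows a program and the result of omitting $b$.

| $\Pi$ | $\mathit{omit}(\Pi,\{b\})$ |
|---|---|
| $a\leftarrow \mathit{not}\ d$ | $a\leftarrow \mathit{not}\ d$ |
| $d\leftarrow \mathit{not}\ a$ | $d\leftarrow \mathit{not}\ a$ |
| $b\leftarrow a$ | |
| $c\leftarrow a,b$ | $\{c\}\leftarrow a$ |
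| $\bot\leftarrow b,\mathit{not}\ c$ | |

The answer set $\{a,b,c\}$ of $\Pi$ has the derivation $a,b,c$. Erasing $b$ leaves the derivation $a,c$ of the abstract answer set $\{a,c\}$. The abstract program also has the answer set $\{a\}$, which is not a projection of any answer set of $\Pi$.

### 3.3 Refinement

An answer set $\hat I$ of $\mathit{omit}(\Pi,A)$ is *spurious* if it is not of the form $I\setminus A$ with $I\in AS(\Pi)$. A *put-back set* for a spurious $\hat I$ is a set $P\subseteq A$ such that no answer set $J$ of $\mathit{omit}(\Pi,A\setminus P)$ has $J\setminus A=\hat I$. In particular, $A$ is a put-back set.

**Corollary 3.** *If $P$ is a put-back set for $\hat I$ and $P\subseteq Q\subseteq A$, then so is $Q$.*

*Proof.* For $A_1\subseteq A_2$ we have $\mathit{omit}(\mathit{omit}(\Pi,A_1),A_2)=\mathit{omit}(\Pi,A_2)$. Indeed, both sides retain exactly the constraints that avoid $A_2$ and the rules with head atom outside $A_2$. On both sides, such a rule gets the body $B\setminus A_2$, and it is a choice rule iff it was one or $B$ mentions $A_2$.

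Take $A_1=A\setminus Q$ and $A_2=A\setminus P$. By Theorem 2, any answer set $J$ of $\mathit{omit}(\Pi,A_1)$ with $J\setminus A=\hat I$ would yield the answer set $J\setminus A_2$ of $\mathit{omit}(\Pi,A_2)$, which has the same projection $\hat I$. ∎

## 4 Computational Complexity

From here on, programs are finite. We consider three classes of search problems solvable in polynomial time with an oracle:

- $\mathbf{FP}^{\mathbf{NP}}$ allows arbitrary NP queries.
- $\mathbf{FP}^{\mathbf{NP}}_{\parallel}$ allows one round of parallel NP queries.
- $\mathbf{FP}^{\Sigma^P_2}[\log,\mathit{wit}]$ allows logarithmically many $\Sigma^P_2$ queries, where each positive answer comes with a witness of polynomial size (Buss et al. 1993). The algorithm must succeed whichever valid witnesses it receives.

We may assume that validity of a witness is in coNP. If it is only in $\mathbf P^{\mathbf{NP}}\subseteq\Sigma_2^P$, we append to the witness a $\Sigma^P_2$ witness of its validity.

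As in [SE], a reduction consists of two polynomial-time maps. The first maps an input $z$ to an instance of the target problem. The second recovers a solution for $z$ from $z$ and any solution of that instance. We count "no solution" as an output, so all problems are total.

**Theorem 4** ([SE, Theorem 14]). *Let $\Pi$, $A$ and a spurious answer set $\hat I$ of $\mathit{omit}(\Pi,A)$ be given.*

*(i) Computing a $\subseteq$-minimal put-back set is in $\mathbf{FP}^{\mathbf{NP}}$ and is $\mathbf{FP}^{\mathbf{NP}}_{\parallel}$-hard.*

*(ii) Computing a put-back set of smallest size is $\mathbf{FP}^{\Sigma^P_2}[\log,\mathit{wit}]$-complete.*

The proof rests on one construction. A *hitting set* of a family $\mathcal F$ of subsets of $X$ is a set $S\subseteq X$ that meets every member of $\mathcal F$. Let $\varphi$ be a CNF over variables $V\supseteq X$, and identify assignments with their sets of true variables. We say that $\varphi$ *describes* the family $\{M\cap X\mid M\models\varphi\}$. By the Cook–Levin theorem (Cook 1971), if $X$ is computable from an input $z$ in polynomial time and membership in $\mathcal F$ is in NP given $z$, then a CNF describing $\mathcal F$ is computable from $z$ in polynomial time.

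**Lemma 5.** *Let $\varphi$ describe a family $\mathcal F$ of nonempty subsets of $X$, and let each $x\in X$ have a positive integer weight, given in unary. In polynomial time one can construct an instance $(\Pi,A,\hat I)$ and a map $P\mapsto S(P)$ that takes $\subseteq$-minimal put-back sets to $\subseteq$-minimal hitting sets of $\mathcal F$, and smallest put-back sets to hitting sets of least weight.*

*Proof.* Regard the literals over $V$ as a set $L$ of atoms, and write $\bar\ell$ for the complement of $\ell$. Add an atom $g$ and, for each $x\in X$, a block $D_x$ of new atoms whose size is the weight of $x$. For a set $C$ of atoms, $\mathit{not}\ C$ stands for the default negations of all its members. Let $\Pi$ consist of

$$
\begin{aligned}
\ell&\leftarrow \mathit{not}\ \bar\ell && (\ell\in L), &&(1)\\
g&\leftarrow \ell,\ \mathit{not}\ \ell && (\ell\in L), &&(2)\\
\bot&\leftarrow \mathit{not}\ g,\ \mathit{not}\ C && (C\text{ a clause of }\varphi), &&(3)\\
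\bot&\leftarrow x,\ \mathit{not}\ g,\ \mathit{not}\ D_x && (x\in X). &&(4)
\end{aligned}
$$

Put $W=L\cup\{g\}$. For $P\subseteq\mathcal A$, let $\Pi_P=\mathit{omit}(\Pi,\mathcal A\setminus P)$ and $S(P)=\{x\in X\mid D_x\subseteq P\}$. We claim that

$$AS(\Pi_P)=\emptyset\quad\text{iff}\quad W\subseteq P\ \text{ and }\ S(P)\text{ is a hitting set of }\mathcal F. \tag{5}$$

Suppose $W\not\subseteq P$. Then $I=P\cap(V\cup\{g\})$ is an answer set of $\Pi_P$. It is a model for these reasons:

- The constraints are deleted if $g\notin P$, and have false bodies if $g\in P$.
- The strict rules (2) have contradictory bodies.
- A rule (1) stays strict only if $\ell,\bar\ell\in P$, and then one of the two is in $I$.

Each variable in $I$ is derived in one step by what remains of (1). If $g\in I$, then some $\ell$ is omitted, so (2) has become the choice rule $\{g\}\leftarrow$ with empty body, which derives $g$.

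Suppose $W\subseteq P$. Then (1)–(3) are unchanged, and (4) survives exactly for $x\in S(P)$. Neither $g$ nor any block atom is derivable, and (1) selects exactly one literal of each complementary pair. The answer sets therefore correspond to the models of $\varphi$ that are disjoint from $S(P)$. This proves (5).

Now take $A=\mathcal A$ and $\hat I=\emptyset$. The program $\mathit{omit}(\Pi,A)$ is empty, so $\hat I$ is its answer set. It is spurious by (5) with $P=\mathcal A$, because $X$ is a hitting set. The put-back sets are precisely the sets $P$ described in (5). A minimal one has the form $W\cup\bigcup_{x\in S}D_x$ for a minimal hitting set $S$, and its size is $|W|$ plus the weight of $S$. ∎

*Proof of Theorem 4.*

**Membership.** By Lemma 1, answer sets can be checked in polynomial time, so being a put-back set is in coNP. For (i), start with $P=A$, visit each atom once, and remove it if a put-back set remains. The result is minimal by Corollary 3. For (ii), the existence of a put-back set of size at most $k$ is a $\Sigma^P_2$ query with that set as its witness. Binary search on $k$ finds a smallest one.

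**Hardness in (i).** Let an algorithm ask the parallel NP queries $u_1,\dots,u_n$ on input $z$. Take $X=\{1,\dots,n\}$, unit weights, and

$$\mathcal F=\{\{i\}\mid \text{the answer to }u_i\text{ is yes}\}.$$

Membership in $\mathcal F$ is in NP. Its only minimal hitting set lists the positive answers, from which the algorithm's output can be computed. Apply Lemma 5.

**Hardness in (ii).** Fix an $\mathbf{FP}^{\Sigma^P_2}[\log,\mathit{wit}]$ algorithm and an input $z$. By clocking and padding, we may assume that, whatever replies it gets, it runs in polynomial time and asks exactly $q\ge1$ queries. Here $N=2^q$ is polynomial in $|z|$, and all witnesses have the same length.

A *transcript* $\tau\in\{0,1\}^n$ consists of $q$ answer bits, with 1 for yes, followed by $q$ proposed witnesses, which are ignored for the answer no. Running the algorithm on these replies determines its queries. Call $\tau$ *sound* if every yes comes with a valid witness. Unsoundness is in NP, and a transcript answering no throughout is sound. Define the cost

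$$c(\tau)=\sum_{i\le q,\ \tau_i=0}2^{q-i}\;<\;N .$$

A sound transcript of least cost answers all its queries correctly. Otherwise some answer, say the $i$-th, is a wrong no. Keep the earlier replies, answer yes with a valid witness at step $i$, and answer no afterwards. This transcript is sound and cheaper, since $2^{q-i}>\sum_{i<j\le q}2^{q-j}$. It thus suffices to find a sound transcript of least cost.

Let $X=\{1,\dots,n\}\times\{0,1\}$, and identify $\tau$ with the set $\{(i,\tau_i)\mid i\le n\}$. Let $\mathcal F$ consist of

- the pairs $\{(i,0),(i,1)\}$ for $i\le n$, and
- the complements $X\setminus\tau$ of the unsound transcripts $\tau$.

These sets are nonempty, and membership in $\mathcal F$ is in NP. Give $(i,0)$ the weight $N+2^{q-i}$ for $i\le q$, and give all other elements the weight $N$.

Because of the pairs, a hitting set has at least $n$ elements, and it is a transcript if it has exactly $n$. A transcript $\sigma$ meets $X\setminus\tau$ iff $\sigma\ne\tau$. Hence the hitting sets with $n$ elements are exactly the sound transcripts $\sigma$, and their weight is $nN+c(\sigma)<(n+1)N$. Every larger hitting set has weight at least $(n+1)N$. So a hitting set of least weight is a sound transcript of least cost. Apply Lemma 5. ∎

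## 5 Discussion

### 5.1 Over-Approximation

Lemma 1 is a general fact about answer sets and does not mention omission. All reasoning about omission is in the single paragraph proving Theorem 2. The case analysis of [SE] disappears because a derivation does not distinguish a kept rule from one that has become a choice rule, and a deleted rule could only have justified an erased atom.

The proof also applies to any program that satisfies (O1) and (O2) in place of $\mathit{omit}(\Pi,A)$. It shows as well that an atom never needs a longer derivation after abstraction than before.

### 5.2 Put-Back Sets

In [SE], the two lower bounds use separate programs. The second starts from an optimization problem for quantified Boolean formulas whose hardness is assumed. The proof above uses one program and starts from the definitions of the classes.

The last step of the earlier reduction for (ii) also needs repair in the arXiv version. It adds the rules $\mathit{sat}\leftarrow\mathit{not}\ \overline{z_i},\,c_i$, so that the number of atoms $c_i$ put back should measure the size of an assignment. However, suppose that some $c_i$ is omitted. Then the retained facts, together with $\mathit{sat}$ if it is retained, form an answer set: all $z$- and $y$-atoms can be false, and the displayed rule has become a choice that derives $\mathit{sat}$. So every put-back set contains all the $c_i$, regardless of the assignment. The statement of the theorem is unaffected, as Section 4 shows.

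The instances in Lemma 5 have $A=\mathcal A$ and $\hat I=\emptyset$. Their put-back sets are thus the *blocker sets* of [SE], that is, the sets $C$ with $AS(\mathit{omit}(\Pi,\mathcal A\setminus C))=\emptyset$. Both lower bounds therefore hold for blocker sets too.

## 6 Related Work

**Abstraction in ASP.** The omission operator and the statements of Theorems 2 and 4 are due to Saribatur and Eiter (2018a; 2021). Corollary 3 corresponds to Propositions 5 and 8 of [SE], and our membership arguments follow theirs. A version of Theorem 2 appears without proof in Saribatur and Eiter (2018b). Later work studies omission in the logic of here-and-there (Saribatur and Eiter 2020), abstraction of domains (Saribatur et al. 2021), and connections to forgetting (Saribatur and Woltran 2024). Eiter et al. (2026) survey its use for explanation. The proofs in [SE] are the simplest earlier ones known to us.

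**Derivations.** Lemma 1 is essentially the characterization of answer sets as well-supported models by Fages (1994). Mapping concrete proofs to abstract proofs is a long-standing idea in theorem proving (Plaisted 1981; Giunchiglia and Walsh 1992). Our proof of Theorem 2 combines the two.

**Hitting sets and oracles.** Rule (2), which forces atoms to be put back, is taken from [SE]. The blocks $D_x$ act like the clause selectors used to compute unsatisfiable cores, whose connection to hitting sets is well known (Reiter 1987; Liffiton and Sakallah 2008). Umans (1999) studied the hardness of succinctly described covering problems, and Janota and Marques-Silva (2016) the query complexity of finding minimal sets. Weighting oracle answers by powers of two, so that the optimum is a correct computation, is the technique of Krentel (1988).

## 7 Conclusion

Omission over-approximates a program because erasing atoms from a derivation leaves a derivation. The complexity of refining an abstraction comes from the fact that put-back sets can express the hitting sets of any family of nonempty sets described in NP. These two observations give short, self-contained proofs of the over-approximation theorem and of the classification of put-back sets.

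**Outlook.** Our proof of Theorem 2 relies on each rule having at most one head atom. It would be useful to have an equally direct argument for omission in disjunctive programs.

## References

Buss, S. R., Krajíček, J., and Takeuti, G. 1993. Provably total functions in bounded arithmetic theories $R^i_3$, $U^i_2$ and $V^i_2$. In *Arithmetic, Proof Theory and Computational Complexity*. Oxford University Press.

Cook, S. A. 1971. The complexity of theorem-proving procedures. In *Proc. STOC*.

Eiter, T., Geibinger, T., and Saribatur, Z. G. 2026. An XAI view on explainable ASP: Methods, systems, and perspectives. arXiv:2601.14764.

Faber, W., Leone, N., and Pfeifer, G. 2004. Recursive aggregates in disjunctive logic programs: Semantics and complexity. In *Proc. JELIA*.

Fages, F. 1994. Consistency of Clark's completion and existence of stable models. *Methods of Logic in Computer Science* 1.

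Gelfond, M. and Lifschitz, V. 1988. The stable model semantics for logic programming. In *Proc. ICLP/SLP*.

Giunchiglia, F. and Walsh, T. 1992. A theory of abstraction. *Artificial Intelligence* 57.

Janota, M. and Marques-Silva, J. 2016. On the query complexity of selecting minimal sets for monotone predicates. *Artificial Intelligence* 233.

Krentel, M. W. 1988. The complexity of optimization problems. *Journal of Computer and System Sciences* 36.

Liffiton, M. H. and Sakallah, K. A. 2008. Algorithms for computing minimal unsatisfiable subsets of constraints. *Journal of Automated Reasoning* 40.

Plaisted, D. A. 1981. Theorem proving with abstraction. *Artificial Intelligence* 16.

Reiter, R. 1987. A theory of diagnosis from first principles. *Artificial Intelligence* 32.

Saribatur, Z. G. and Eiter, T. 2018a. Omission-based abstraction for answer set programs. In *Proc. KR*.

Saribatur, Z. G. and Eiter, T. 2018b. Towards abstraction in ASP with an application on reasoning about agent policies. arXiv:1809.06638.

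Saribatur, Z. G. and Eiter, T. 2020. A semantic perspective on omission abstraction in ASP. In *Proc. KR*.

[SE] Saribatur, Z. G. and Eiter, T. 2021. Omission-based abstraction for answer set programs. *Theory and Practice of Logic Programming* 21. arXiv:2004.01410.

Saribatur, Z. G., Eiter, T., and Schüller, P. 2021. Abstraction for non-ground answer set programs. *Artificial Intelligence* 300, 103563.

Saribatur, Z. G. and Woltran, S. 2024. A unified view on forgetting and strong equivalence notions in answer set programming. In *Proc. AAAI*. arXiv:2312.07993.

Simons, P., Niemelä, I., and Soininen, T. 2002. Extending and implementing the stable model semantics. *Artificial Intelligence* 138.

Umans, C. 1999. Hardness of approximating $\Sigma_2^p$ minimization problems. In *Proc. FOCS*.
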